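\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\X}{\mathbb X}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\rH}{\rho_{\mathbb H}}
\newcommand{\rHr}{\rho_{\mathbb H,r}}
\newcommand{\rC}{\rho_{\C}}
\newcommand{\rCR}{\rho_{\C,R}}
\newcommand{\U}{\overline U}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title[Sharp rates in zero packing]{Sharp rates and zero distribution in planar and hyperbolic zero packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wennman proved that the discrepancy density $\rH$ of Hedenmalm's zero packing problem equals the tight density $\rH^*$, and likewise in the plane. We prove a sharp finite-radius form of these theorems, for every exponent $\beta>0$ and every field strength $\alpha>0$. On the disk $\D(0,r)$, the gap between the tight and the ordinary minimum has exact order $1/\log\frac1{1-r^2}$, and so has the gap between the ordinary minimum and $\rH$. On a planar disk of radius $R$ both gaps have exact order $1/R$. We determine which polynomial degrees are needed to reach the densities. We also prove that the zeros of hyperbolic minimizers are uniformly spread, with density $2\alpha/\beta$ and bounded error, which answers a question of Wennman. Finally, the hyperbolic density tends to the planar one as $\alpha\to\infty$.
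\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hyperbolic discrepancy densities at finite radius}
Fix $\alpha,\beta>0$. For $0<r<1$ put $L=\log\frac1{1-r^2}$ and
\begin{align*}
\rHr(f)&=\frac1L\int_{\D(0,r)}\left((1-|z|^2)^\alpha|f(z)|^\beta-1\right)^2\frac{dA(z)}{1-|z|^2},\\
\rHr^*(f)&=\frac1L\int_{\D}\left((1-|z|^2)^\alpha|f(z)|^\beta-1_{\D(0,r)}(z)\right)^2\frac{dA(z)}{1-|z|^2}.
\end{align*}
Let $\rHr$ and $\rHr^*$ be the infima over all polynomials $f$. Their lower limits as $r\to1^-$ are the \emph{discrepancy density} $\rH$ and the \emph{tight discrepancy density} $\rH^*$. These extremal problems go back to Hedenmalm \cite{H}. For $\alpha=\beta=1$, Wennman \cite{W} proved Hedenmalm's conjecture that $\rH=\rH^*$. His proof uses $L^2$-estimates for $\bar\partial$ along a sequence of radii realizing the lower limit, and it gives no rate. Our main theorem gives the exact rate for all parameters.

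\begin{thm}\label{thm:hyp}
For all $\alpha,\beta>0$ there are $c,C>0$ and $r_0<1$ such that
\[
\frac cL\le \rHr^*-\rHr\le\frac CL,\qquad \frac cL\le\rH-\rHr\le\frac CL,\qquad r_0\le r<1.
\]
In particular, both lower limits are limits and $\rH=\rH^*$. Moreover, $\rH=\sup_{0<r<1}\rHr<1$.
\end{thm}

Let $\Pol_n$ be the space of polynomials of degree less than $n$. For $\alpha=\beta=1$ it is shown in \cite{W} that one may restrict the infima to $\Pol_{n(r)}$, where $n(r)=\lceil r^2/(1-r^2)\rceil$. We can describe the effect of any restriction on the degree.

\begin{cor}\label{cor:hyp}
Uniformly in $n\ge1$ and $r\ge r_0$,
\[
\inf_{f\in\Pol_n}\rHr(f)=1-(1-\rH)\min\left\{1,\frac{\log n}L\right\}+O\left(\frac1L\right),
\]
and the same holds for $\rHr^*(f)$. Thus the restricted infima tend to $\rH$ if and only if $\log n\ge(1-o(1))L$.
\end{cor}

Wennman \cite[Section 1.1]{W} left open whether the zeros of approximating polynomials are uniformly spread in the hyperbolic metric. This cannot hold for every asymptotically optimal sequence, since one may multiply by $z^m$ with $m\to\infty$ and $\log m=o(L)$. It does hold for minimizers, and for polynomials obtained from them by truncation. Write $\varphi_b(z)=(b-z)/(1-\bar bz)$.

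\begin{thm}\label{thm:zeros}
Let $\alpha,\beta>0$ and $r\ge r_0$. Let $D^\circ$ be the set of points of $\D(0,r)$ at hyperbolic distance at least $1$ from its boundary. If $f$ minimizes $\rHr(f)$ or $\rHr^*(f)$ among holomorphic functions, then
\begin{equation}\label{eq:bounded}
(1-|z|^2)^\alpha|f(z)|^\beta\le C,\qquad z\in D^\circ,
\end{equation}
and for every disk $\{|\varphi_b|<\tau\}\subset D^\circ$ the zeros $a$ of $f$, counted with multiplicity, satisfy
\begin{equation}\label{eq:spread}
\Bigg|\sum_{|\varphi_b(a)|<\tau}\left(1-|\varphi_b(a)|^2\right)-\frac{2\alpha}\beta\log\frac1{1-\tau^2}\Bigg|\le C.
\end{equation}
If $\beta=1$, the zeros in $D^\circ$ are simple, with mutual hyperbolic distances at least $c$. Furthermore:
\begin{enumerate}
\item[(a)] Some $g\in\Pol_{n(r)}$ with $\rHr^*(g)\le\rH+C/L$ satisfies \eqref{eq:bounded} and \eqref{eq:spread}.
\item[(b)] There is a single holomorphic function $F$ on $\D$ with $|\rHr(F)-\rH|\le C/L$ for all $r\ge r_0$, which satisfies \eqref{eq:bounded} and \eqref{eq:spread} with $D^\circ$ replaced by $\D$.
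\end{enumerate}
The constants depend only on $\alpha$ and $\beta$.
\end{thm}

The main term in \eqref{eq:spread} is what a continuous distribution of $2\alpha/\beta$ zeros per unit of hyperbolic area would give.

\subsection{Quasiconformal mappings and earlier work}
For $\alpha=\beta=1$, the universal asymptotic variance of the Beurling transform is $\Sigma^2=1-\rH$ \cite{H}. The closest earlier result on rates concerns this dual problem. The fractal approximation of Astala, Ivrii, Per\"al\"a and Prause \cite{AIPP} and Ivrii's box lemma \cite{I} approximate $\Sigma^2$ at finite scale with error $O(1/L)$. Through the duality in \cite{H}, this corresponds to $\rHr^*=\rH^*+O(1/L)$ for $\alpha=\beta=1$. It does not cover the ordinary problem, the lower bounds in Theorem~\ref{thm:hyp}, or other exponents. In Subsection~\ref{ss:concat} we borrow from \cite{AIPP} the idea of repeating a block under $z\mapsto z^n$.

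We do not determine the value of $\rH$; see \cite{H26} for recent computations and conjectures. Nor do we decide whether $L(\rH-\rHr)$ converges, or what the sign of $\rHr^*-\rH$ is.

\subsection{The planar discrepancy densities}
For $R>0$ put
\begin{align*}
\rCR(f)&=\frac1{R^2}\int_{\D(0,R)}\left(|f|^\beta e^{-|z|^2}-1\right)^2dA,\\
\rCR^*(f)&=\frac1{R^2}\int_{\C}\left(|f|^\beta e^{-|z|^2}-1_{\D(0,R)}\right)^2dA.
\end{align*}
Denote the infima over polynomials by $\rCR$, $\rCR^*$, and their lower limits as $R\to\infty$ by $\rC$, $\rC^*$. For $\beta=1$, the equality $\rC=\rC^*$ is the second theorem of \cite{W}.

\begin{thm}\label{thm:pl}
For every $\beta>0$ there are $c,C,R_0>0$ such that
\[
\frac cR\le\rCR^*-\rCR\le\frac CR,\qquad \frac cR\le\rC-\rCR\le\frac CR,\qquad R\ge R_0.
\]
Moreover, $\rC=\rC^*=\sup_{R>0}\rCR<1$.
\end{thm}

\begin{cor}\label{cor:pl}
Uniformly in $n\ge1$ and $R\ge R_0$, the infima of $\rCR(f)$ and $\rCR^*(f)$ over $\Pol_n$ both equal
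$1-(1-\rC)\min\{1,\beta n/(2R^2)\}+O(1/R)$.
\end{cor}

The exponent $\beta=2$ corresponds to Abrikosov's problem in the lowest Landau level. For thermodynamic limits in that case see \cite{AS,DS}.

\subsection{Relation between the two geometries}
For large $\alpha$ the zeros are so dense that curvature should not matter, and one expects to recover the planar problem; compare \cite[Section~6]{H}. Our estimates prove this, with a rate.

\begin{thm}\label{thm:flat}
For $\beta>0$ and $\alpha\ge1$ we have $|\rH(\alpha,\beta)-\rC(\beta)|\le C\alpha^{-1/5}$, where $C$ depends only on $\beta$.
\end{thm}

\subsection{Notation and conventions}
We write $dA=dx\,dy/\pi$ and $\Delta=\partial\bar\partial$, and we fix
\[
p=2\beta,\quad s=\alpha/\beta,\quad \kappa=\min\{1,\beta\},\quad K=p/\kappa,\quad N=\lceil3/\kappa\rceil.
\]
The two geometries are treated with the following dictionary.
\[
\begin{array}{c|c|c}
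\X&\C&\D\\ \hline
\omega&e^{-|z|^2/\beta}&(1-|z|^2)^s\\
d\mu&dA&(1-|z|^2)^{-1}dA\\
d\lambda&dA&(1-|z|^2)^{-2}dA\\
\text{metric}&|dz|&(1-|z|^2)^{-1}|dz|\\
\varphi_b(z)&b-z&(b-z)/(1-\bar bz)\\
r_t&t&\sqrt{1-e^{-t}}\\
P_t&t&1
\end{array}
\]
Metric balls are written $B(b,T)$, and $D_t=\D(0,r_t)$. Thus $\mu(D_t)$ equals $t^2$ in the plane and $t$ in the disk. The quantity $P_t$ is the size of a boundary term. Put
\[
u_f=\omega|f|,\qquad U_f=u_f^p,\qquad \Phi_f=(u_f^\beta-1)^2,
\]
\[
E_t(f)=\int_{D_t}\Phi_f\,d\mu,\qquad E_t^*(f)=E_t(f)+\int_{\X\setminus D_t}U_f\,d\mu .
\]
The infima of these energies are $E(t)$ and $E^*(t)$, and $\rho$ stands for $\rC$ or $\rH$. The mean of $U_f$ over $\partial D_t$ is $\U_f(t)$, and the mean of $|f|^p$ over $|z|=x$ is $M(f,x)$.

Constants $c,C>0$ depend only on $\alpha$ and $\beta$, and in the plane only on $\beta$. The parameters $t,R,L$ are taken sufficiently large unless we say otherwise.

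\section{Preliminaries}

\subsection{Elementary estimates}
Polynomials are dense in Bergman and Fock spaces with radial weights. Hence the infima do not change if we admit all holomorphic functions, on $D_t$ for $E_t$ and on $\X$ for $E_t^*$. They are then attained, by Montel's theorem and Fatou's lemma. Note that
\begin{equation}\label{eq:basic}
\tfrac12U_f-1\le\Phi_f\le U_f+1,\qquad E_{t'}^*(f)\le E_t^*(f)+\mu(D_{t'}\setminus D_t)\quad(t\le t').
\end{equation}
If $\psi$ is a conformal isometry of $\X$, then $(\omega\circ\psi)/\omega$ is the modulus of a zero-free holomorphic function. Multiplying $f\circ\psi$ by it gives a holomorphic function $f^\psi$ with $u_{f^\psi}=u_f\circ\psi$.

As in \cite{H}, Gaussian analytic functions show that $\rho<1$. Indeed, if $F$ has covariance $e^{2z\bar w/\beta}$ or $(1-z\bar w)^{-2s}$, then at every point
$\Ex\Phi_{xF}=1-2x^\beta\Gamma(1+\beta/2)+x^{2\beta}\Gamma(1+\beta)$, which is less than $1$ for small $x>0$.

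\begin{lemma}\label{lem:pert}
For $v,w\in\C$, $\sigma\in\{0,1\}$ and $0<\epsilon\le1$,
\begin{align*}
\left|(|v+w|^\beta-\sigma)^2-(|v|^\beta-\sigma)^2\right|&\le C|w|^\kappa(1+|v|+|w|)^{p-\kappa}\\
&\le C'\left(\epsilon(1+|v|^p)+\epsilon^{-K}|w|^p\right).
\end{align*}
\end{lemma}

\begin{proof}
For the first inequality, factor the difference of squares and use $||v+w|^\beta-|v|^\beta|\le C|w|^\kappa(|v|+|w|)^{\beta-\kappa}$. For the second, distinguish whether or not $|w|^\kappa\le\epsilon(1+|v|+|w|)^\kappa$.
\end{proof}

\subsection{A truncation operator}
In place of $\bar\partial$-estimates we use means of de la Vall\'ee Poussin type. The use of such kernels when $p<1$ is classical; see Storozhenko \cite{S}.

\begin{lemma}\label{lem:trunc}
Let $\ell\ge0$ and $m\ge1$ be integers, let $x>0$, and let $f$ be holomorphic in $\D(0,xe^{1/m})$. Put
\[
\mathcal B=m\int_{xe^{-1/m}}^{xe^{1/m}}(x/y)^{\ell p}M(f,y)\frac{dy}y.
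\]
There is $g\in\Pol_{\ell+Nm}$ such that $f-g$ vanishes to order at least $\ell$ at $0$, and
\[
M(f-g,y)\le C\mathcal B(y/x)^{\ell p}\quad(y\le x),\qquad M(g,y)\le C\mathcal B(y/x)^{(\ell+Nm)p}\quad(y\ge x).
\]
Also $\max_{|z|=x}|g|\le C\sup_{\D(0,xe^{1/m})}|f|$.
\end{lemma}

\begin{proof}
We may take $x=1$. Write $\Theta(\zeta)=(m^{-1}\sum_{j=0}^{m-1}\zeta^j)^N=\sum c_j\zeta^j$. Let $g=\sum c_jT_{\ell+j}$, where $T_k\in\Pol_k$ is the Taylor polynomial of $f$. Since $\sum c_j=1$,
\[
f(z)-g(z)=\frac1{2\pi i}\int_{|w|=e^{1/(2m)}}f(w)(z/w)^\ell\,\frac{\Theta(z/w)}{w-z}\,dw,\qquad |z|=1.
\]
Here $|\Theta(z/w)/(w-z)|\le Cm(1+m|\arg(z/w)|)^{-N-1}$. Divide both circles into $m$ equal arcs, and let $s_j$ be the maximum of $|f(w)w^{-\ell}|$ on the $j$th outer arc. On the $k$th inner arc,
\[
|f-g|\le C\sum_js_j(1+|j-k|)^{-N-1},
\]
with distances taken modulo $m$. This gives the last assertion.

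Raise the estimate to the power $p$, using Jensen's inequality if $p\ge1$ and subadditivity if $p<1$. Since $N\min\{1,p\}\ge3$, we get $M(f-g,1)\le Cm^{-1}\sum s_j^p$. The sub-mean value inequality for $|f(w)w^{-\ell}|^p$ on disks of radius $1/(4m)$ bounds both $m^{-1}\sum s_j^p$ and $M(f,1)$ by $C\mathcal B$. This proves the two estimates for $y=1$. They extend to other $y$ because the integral means of $(f-g)/z^\ell$ and of $z^{\ell+Nm}g(1/z)$ increase.
\end{proof}

\subsection{Averaging over isometries}
Hedenmalm obtains his lower bound for $\rH$ by averaging a local estimate over the M\"obius group \cite{H}. We use the same device to look at a large minimizer through a random window.

\begin{lemma}\label{lem:window}
For every $t>0$ we have $E(t)\le\rho\,\mu(D_t)$. Hence $E(t)/\mu(D_t)$ tends to $\rho$ and has supremum $\rho$.

Given $T>0$ and $0<\epsilon<1/2$, there are a minimizer $f$ of some $E_{t'}$ and a random conformal isometry $\psi$ such that $\Omega=\psi^{-1}(D_{t'})$ contains $B(0,T)$, and $F=f^\psi$ has the following properties.
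\begin{enumerate}
\item[(a)] $\Ex[1_\Omega\Phi_F](z)\le\rho+\epsilon$ and $\Ex[1_\Omega U_F](z)\le5$ for all $z\in\X$.
\item[(b)] For $z\in B(0,T)$, the mean $\Ex\Phi_F(z)$ is at least $\rho-\epsilon$ in the plane, and at least $(1-|z|^2)\rho-\epsilon$ in the disk.
\item[(c)] $|\Pb(\psi(z)\in Y)-\Pb(\psi(z'))\in Y)|\le\epsilon$ for all Borel sets $Y$ and all $z,z'\in B(0,T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D'=D_{t'}$, and let $D''$ and $D'''$ be the concentric disks whose metric radii are smaller by $T$ and $2T$. Then $\mu(D''')/\mu(D')\to1$ as $t'\to\infty$. Put $\psi(z)=\varphi_b(e^{i\theta}z)$, where $b$ has law $1_{D''}\mu/\mu(D'')$ and $\theta$ is independent and uniform.

Averaging over metric circles of a fixed radius is symmetric with respect to $\lambda$. So for $G\ge0$,
\begin{equation}\label{eq:avg}
\int_\X\int_0^{2\pi}G(\varphi_b(e^{i\theta}z))\frac{d\theta}{2\pi}\,d\mu(b)=\int_\X G\,\vartheta_z\,d\mu,
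\end{equation}
where $\vartheta_z=1$ in the plane, while in the disk
\begin{equation}\label{eq:circle}
\vartheta_z(w)=\int_0^{2\pi}\frac{1-|\varphi_w(e^{i\theta}z)|^2}{1-|w|^2}\frac{d\theta}{2\pi}=\frac{1-|z|^2}{1-|zw|^2}\in[1-|z|^2,1].
\end{equation}
Thus the law of $\psi(z)$ is dominated by $\mu/\mu(D'')$, and $\Ex[1_\Omega\Phi_F](z)\le E(t')/\mu(D'')$. Choose $T$ with $D_t\subset B(0,T)$, integrate over $D_t$, and let $t'\to\infty$ along a sequence realizing the lower limit. This proves the first assertion.

For large $t'$ we now get (a), using \eqref{eq:basic}. Applying \eqref{eq:avg} to $G=1_{D'''}\Phi_f$ gives (b). For $z\in B(0,T)$ the law of $\psi(z)$ is a probability measure dominated by $1_{D'}\mu/\mu(D'')$, whose mass tends to $1$. This gives (c).
\end{proof}

\section{The Planar Case: Upper Bounds in Theorem~\ref{thm:pl}}

\subsection{The truncation estimate}
Put $\epsilon_t(z)=e^{-||z|-t|}$.

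\begin{lemma}\label{lem:cutpl}
If $f$ is holomorphic in $D_{t+1}$, there is a polynomial $g_f$ of degree less than $2t^2/\beta$ such that $h_f=g_f-f1_{D_t}$ satisfies
\[
\int_\C U_{h_f}\,\epsilon_t^{-K}dA\le C\int_{D_{t+1}\setminus D_{t-1}}U_f\,dA .
\]
\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:trunc} with $x=t$, $m=\lceil2t\rceil$ and $\ell=\lfloor2t^2/\beta\rfloor-Nm$. For $k=\ell$ and $k=\ell+Nm$ we have $kp=4t^2+O(t)$. Hence
\[
kp\log(\tau/t)-2(\tau^2-t^2)\le C|\tau-t|-2(\tau-t)^2,
\]
and the left side is $O(1)$ for $|\tau-t|\le1$. It follows that $\mathcal Be^{-2t^2}\le C\int_{t-1}^{t+1}\U_f$, and that
\[
\U_{h_f}(\tau)\le Ce^{C|\tau-t|-2(\tau-t)^2}\int_{t-1}^{t+1}\U_f .
\]
Integrate against $2\tau e^{K|\tau-t|}d\tau$.
\end{proof}

For $f$ holomorphic in $D_R$ put $S_f(t)=\int_{D_R}U_f\epsilon_t\,dA$. Lemma~\ref{lem:pert} with $\epsilon=\epsilon_t$ gives
\begin{equation}\label{eq:cutpl}
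E_t^*(g_f)\le E_t(f)+C(t+S_f(t)),\qquad t\le R-1.
\end{equation}

\subsection{A non-concentration estimate}
The next result is a quantitative counterpart of the non-concentration estimate in \cite{W}.

\begin{prop}\label{prop:nonconc}
If $E_R(f)\le E(R)+R$, then $S_f(R)\le CR$.
\end{prop}

\begin{proof}
By \eqref{eq:basic}, $\int_{D_R}U_f\,dA\le5R^2$, so $\int_0^\infty S_f(t)\,dt\le10R^2$. There is therefore a largest $t\in[R/2,R-1]$ with $S_f(t)\le32R$. Put $I=\int_{D_R\setminus D_t}U_f\,dA$. Then
\[
32R(R-1-t)\le\int_t^{R-1}S_f(\tau)\,d\tau\le2I+S_f(t),
\]
so $R^2-t^2\le I/8+4R$. By \eqref{eq:basic} and \eqref{eq:cutpl},
\[
E_t(f)+\tfrac12I-(R^2-t^2)\le E_R(f)\le E_R^*(g_f)+R\le E_t(f)+(R^2-t^2)+CR .
\]
Hence $I/2\le I/4+CR$, and $S_f(R)\le I+S_f(t)\le CR$.
\end{proof}

\subsection{Proof of the upper bounds}\label{ss:surgery}
Let $f$ minimize $E_R$, and truncate at $t=R-1$. Since $S_f(t)\le eS_f(R)\le CR$, we obtain
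\begin{equation}\label{eq:uppl}
E^*(R)\le E_R^*(g_f)\le E(R)+CR,\qquad\deg g_f<2R^2/\beta .
\end{equation}
Next take $F$ and $\Omega$ from Lemma~\ref{lem:window} with $T=R$. The function $F$ minimizes $\int_\Omega\Phi_F\,dA$. Compare it with the holomorphic function
\begin{equation}\label{eq:surgery}
F-g_F+g_f=F1_{\Omega\setminus D_t}+f1_{D_t}+(h_f-h_F).
\end{equation}
Lemmas~\ref{lem:pert} and~\ref{lem:cutpl} give
\[
E_t(F)\le E_t(f)+C\int_\C\left(1+1_{D_R}U_f+1_\Omega U_F\right)\epsilon_t\,dA.
\]
Take expectations and let $\epsilon\to0$ in Lemma~\ref{lem:window}. This gives $\rC t^2\le E(R)+CR$, and so $E(R)\ge\rC R^2-CR$. \qed

\section{The Hyperbolic Case: Upper Bounds in Theorem~\ref{thm:hyp}}

In the coordinates $z=r_te^{i\theta}$ we have $d\mu=dt\,d\theta/2\pi$. For holomorphic $f$, the function $e^{2\alpha t}\U_f(t)=M(f,r_t)$ increases.

\subsection{The truncation estimate}

\begin{lemma}\label{lem:cuthyp}
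If $f$ is holomorphic near $\overline{D_t}$, there is a polynomial $g$ of degree less than $e^t/2$ such that $h=g-f1_{D_t}$ satisfies
\[
\U_h(\tau)\le C\,\U_f(t)\begin{cases}\exp(-ce^{t-\tau}),&\tau<t,\\ e^{-2\alpha(\tau-t)},&\tau\ge t.\end{cases}
\]
The same bounds hold with maxima over circles in place of means. Moreover,
\begin{equation}\label{eq:cuthyp}
E_t^*(g)\le E_t(f)+C(1+\U_f(t)).
\end{equation}
\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:trunc} with $\ell=m=\lfloor e^t/(2N+2)\rfloor$ and $x=r_te^{-1/m}$. Then $\mathcal B\le CM(f,r_t)$ and $x^{-m}\le C$. So $M(g,1)\le CM(f,r_t)$, which settles the case $\tau\ge t$. Since $f-g$ vanishes to order $m$, for $\tau<t$ we have
\[
M(f-g,r_\tau)\le C(r_\tau/r_t)^{mp}M(f,r_t)\le C\exp(-ce^{t-\tau})M(f,r_t).
\]
The factor $e^{2\alpha(t-\tau)}$ from the weight is absorbed by decreasing $c$. The argument for maxima is the same, starting from the last assertion of Lemma~\ref{lem:trunc}. For \eqref{eq:cuthyp}, apply Lemma~\ref{lem:pert} on $\partial D_\tau$, $\tau<t$, with $\epsilon=e^{-(2\alpha+1)(t-\tau)}$, and use $\U_f(\tau)\le e^{2\alpha(t-\tau)}\U_f(t)$.
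\end{proof}

\begin{prop}\label{prop:uphyp}
There is a polynomial $g$ of degree less than $e^L/2$ with $E_L^*(g)\le E(L)+C$.
\end{prop}

\begin{proof}
Take a polynomial $f$ with $E_L(f)\le E(L)+1$. Fix $t_0$ such that Lemma~\ref{lem:cuthyp} applies for $t\ge t_0$, and let $t$ be the largest number in $[t_0,L]$ with $\U_f(t)\le4$. By \eqref{eq:basic}, the mean of $\Phi_f$ on $\partial D_\tau$ is at least $1$ for $t<\tau<L$. The truncation $g$ at $t$ therefore satisfies
\[
E_L^*(g)\le E_t(f)+C+L-t\le E_L(f)+C.
\]
If there is no such $t$, then $E_L(f)\ge L-t_0$, and we take $g=0$.
\end{proof}

\subsection{Repeating a block}\label{ss:concat}
It remains to show that $E(L)\ge\rH L-C$. Since $E$ increases, we may assume that $n=e^L$ is an integer. Let $g$ be as in Proposition~\ref{prop:uphyp}. We claim that
\begin{equation}\label{eq:ends}
M(g,1)\le Cn^{2\alpha},\qquad\int_0^T\U_g(t)\,dt\le C(1+T)\quad(T\ge0).
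\end{equation}
We have $\int_L^\infty\U_g=E_L^*(g)-E_L(g)\le C$. By monotonicity $M(g,r_L)\le Cn^{2\alpha}$, and the first claim follows because $\deg g<n$.

For the second, note that $E_L^*(z^mg)\ge E_L^*(g)-C$ for every $m\ge1$. With $x=|z|^{m\beta}$ this gives
\[
\int_\D U_g(1-x^2)\,d\mu\le2\int_\D U_g^{1/2}(1-x)\,d\mu+C .
\]
Since $2U_g^{1/2}\le U_g/2+2$, we get $\int U_g(1-x)\,d\mu\le4\int(1-x)\,d\mu+C$. On $\partial D_t$ we have $1-x\asymp\min\{1,me^{-t}\}$, so the choice $m=\lceil e^T\rceil$ proves the claim.

Now define a holomorphic function on $\D$ by
\[
F=\sum_{k\ge0}f_k,\qquad f_k(z)=n^{ks}w_k\,g(w_k),\qquad w_k=z^{n^k}.
\]
Put $y_k=\log(1/|w_k|^2)=n^ky_0$. Then
\begin{equation}\label{eq:scale}
1-e^{-y_k}\le n^k(1-|z|^2)\le y_k.
\end{equation}
The annuli $\mathcal R_k=\{1/n<y_k\le1\}$ partition $\{0<y_0\le1\}$. Fix $k$, and on $\mathcal R_k$ write $y=y_k$ and $|w_k|=r_t$. Then $t\le L+1$ and $y\asymp e^{-t}$. By \eqref{eq:scale}, $u_{f_k}(z)=(1+O(y))u_g(w_k)$. The map $z\mapsto w_k$ pushes $d\mu$ forward to $(1+O(y))\,d\mu$. Hence $\mu(\mathcal R_k)=L+O(1)$, and by \eqref{eq:basic} and \eqref{eq:ends},
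\[
\int_{\mathcal R_k}\Phi_{f_k}\,d\mu\le E_{L+1}(g)+C\int_0^{L+1}(1+\U_g(t))e^{-t}dt\le E(L)+C .
\]
Consider the other terms on a circle in $\mathcal R_k$, and let $\|\cdot\|$ be the normalized $L^p$-quasinorm on that circle. By \eqref{eq:ends} and \eqref{eq:scale},
\[
\|u_{f_j}\|\le C(n^{j-k+1}y)^s\quad(j<k),\qquad\|u_{f_j}\|\le C\exp(-n^{j-k}y/4)\quad(j>k).
\]
For $j>k$ we used that $|g|\le C$ on $\D(0,e^{-1/2})$, which follows from \eqref{eq:ends}. As $\|\cdot\|^\kappa$ is subadditive, $\|u_{F-f_k}\|^\kappa\le C(y^{s\kappa}+e^{-\kappa ny/4})$. Lemma~\ref{lem:pert} and H\"older's inequality now give
\[
\int_{\mathcal R_k}|\Phi_F-\Phi_{f_k}|\,d\mu\le C\int_0^{L+1}(1+\U_g(t))\left(e^{-s\kappa t}+\exp(-ce^{L-t})\right)dt\le C .
\]
The term $e^{-s\kappa t}$ is controlled by the second bound in \eqref{eq:ends}. The other term is controlled by the first bound, in the form $\U_g(t)\le Ce^{2\alpha(L-t)}$.

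Thus each $\mathcal R_k$ contributes at most $E(L)+C$ to the energy of $F$. Averaging over $k$ gives $\rH(L-C)\le E(L)+C$, as required. \qed

\subsection{Proof of Corollaries~\ref{cor:hyp} and~\ref{cor:pl}}
Put $t=L$ and $t_1=\min\{L,\log n\}$ in the disk. Put $t=R$ and $t_1=\min\{R,\sqrt{\beta n/2}\}$ in the plane. We must show that the infima of $E_t$ and $E_t^*$ over $\Pol_n$ equal
\[
\rho\,\mu(D_{t_1})+\mu(D_t\setminus D_{t_1})+O(P_t).
\]
For the upper bound, apply Proposition~\ref{prop:uphyp} or \eqref{eq:uppl} at $t_1$, and then \eqref{eq:basic}. If $t_1$ is too small for this, use the zero polynomial.

For the lower bound, let $f\in\Pol_n$. We know that $E_{t_1}(f)\ge\rho\,\mu(D_{t_1})-CP_t$, so assume $t_1<t$. The mean of $\Phi_f-1$ on $\partial D_\tau$ is at least $\U_f(\tau)-2\U_f(\tau)^{1/2}$. This is nonnegative from $t_1$ up to the first $t_2\ge t_1$ with $\U_f(t_2)\le4$. For $\tau\ge t_2$, the degree bound gives $\U_f(\tau)\le Ce^{-2\alpha(\tau-t_2)}$ in the disk and $\U_f(\tau)\le4e^{-2(\tau-t_2)^2}$ in the plane. Hence $\int_{D_t\setminus D_{t_1}}(\Phi_f-1)\,d\mu\ge-CP_t$. \qed

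\section{Sharpness: Lower Bounds in Theorems~\ref{thm:hyp} and~\ref{thm:pl}}

We treat both geometries at once. So far we know that
\begin{equation}\label{eq:twosided}
\rho\,\mu(D_t)-CP_t\le E(t)\le\rho\,\mu(D_t).
\end{equation}

\subsection{The cost of tightness}

\begin{prop}
We have $E^*(t)\ge E(t)+cP_t$.
\end{prop}

\begin{proof}
Fix $T>(C+2)/(1-\rho)$, with $C$ from \eqref{eq:twosided}. Suppose that $E_t^*(f)\le E(t)+\delta P_t$ with $0<\delta<1$. Then $\int_{\X\setminus D_t}U_f\,d\mu\le\delta P_t$. We claim that $\U_f=o(1)$ on $[t-T,t]$ as $\delta\to0$, uniformly in large $t$.

In the disk this follows from the monotonicity of $e^{2\alpha\tau}\U_f(\tau)$. In the plane, $\U_f(t_2)\le\delta$ for some $t_2\in[t,t+1]$. By Proposition~\ref{prop:nonconc}, $\U_f(t_1)=O(e^T)$ for some $t_1\in[t-T-2,t-T-1]$. By Hardy's convexity theorem, $\log\U_f(\tau)+2\tau^2-4t^2\log\tau$ is convex in $\log\tau$. Since $2\tau^2-4t^2\log\tau$ has oscillation $O(T^2)$ on $[t_1,t_2]$, the claim follows.

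Using $\mu(D_t\setminus D_{t-T})\ge TP_t$ and \eqref{eq:twosided}, we get
\begin{align*}
E_t(f)&\ge E(t-T)+(1-o(1))\mu(D_t\setminus D_{t-T})\\
&\ge\rho\,\mu(D_t)+\big((1-\rho-o(1))T-C\big)P_t .
\end{align*}
For small $\delta$ this contradicts $E_t(f)\le\rho\,\mu(D_t)+P_t$.
\end{proof}

\subsection{The gain at a free boundary}

\begin{prop}
We have $E(t)\le\rho\,\mu(D_t)-cP_t$.
\end{prop}

\begin{proof}
We improve a random window near those boundary points where it is small. The function $H(v)=(|v|^\beta-1)^2$ is strictly superharmonic in $\{|v|^\beta<1/2\}$. Fix $\eta>0$ with $(3\eta)^\beta<1/2$. For $|v|\le\eta$ and $|w|\le2\eta$, compactness gives
\begin{equation}\label{eq:super}
\int_0^{2\pi}H(v+e^{i\theta}w)\frac{d\theta}{2\pi}\le H(v)-c\,1_{\{|w|\ge\eta/4\}} .
\end{equation}
Take $F$ from Lemma~\ref{lem:window}, with $T$ so large that $B(0,T)$ contains all the sets used below. Call a point $z$ \emph{good} if $u_F\le\eta$ on $B(z,\delta)$. We claim that for suitable constants $\delta,c_1>0$ and small $\epsilon$, each point of $\partial D_t$ is good with probability at least $c_1$.

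Fix $T_1$ with $20^{1/p}\omega\le\eta/2$ on $\partial B(0,T_1)$. With probability at least $1/2$, both $U_F(0)$ and the $\lambda$-average of $U_F$ over $B(0,T_1+2)$ are at most $20$. On this event $u_F(z_0)\le\eta/2$ for some $z_0\in\overline{B(0,T_1)}$, since either $F$ has a zero there or the minimum principle applies. By Cauchy's estimates, all of $B(z_0,\delta)$ is then good, for a fixed small $\delta$. Hence some point of $B(0,T_1+1)$ is good with probability at least $2c_1$. Lemma~\ref{lem:window}(c) proves the claim.

Put $m=\lceil t\rceil$ and $\ell=\lceil2t^2/\beta\rceil$ in the plane, and $m=\lceil e^t\rceil$ and $\ell=\lceil2se^t\rceil$ in the disk. For $0\le j<m$ and a large constant $Q$, set
\[
\zeta_j=r_te^{2\pi ij/m},\qquad\xi_j=m\left(1-\frac z{\zeta_j}\right),\qquad h_j(z)=\frac{\eta\,(z/\zeta_j)^\ell}{\omega(\zeta_j)(1+Q\xi_j)^N}.
\]
In $D_t$ we have $\operatorname{Re}\xi_j>0$, and $\omega(z)|z|^\ell$ increases with $|z|$. So in $D_t$,
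\[
u_{h_j}\le\eta\min\{1,|Q\xi_j|^{-N}\},\qquad u_{h_j}\ge\eta/2\ \text{ where }|\xi_j|\le c/Q .
\]
The distance from $z\in D_t$ to $\zeta_j$ is at most $|\xi_j|$. Also $d\mu\le C(P_t/m)\,dA(\xi_j)$ in $D_t$, and the two measures are comparable where $|\xi_j|\le1$.

Let $h$ be the sum of the $h_j$ over the good $\zeta_j$. At any point of $D_t$, the terms not belonging to the nearest $\zeta_j$ contribute $O(Q^{-N})$ to $u_h$. So for large $Q$ we have $u_h\le2\eta$ in $D_t$, and $u_h\ge\eta/4$ where $|\xi_j|\le c/Q$ for a good $\zeta_j$.

Replace $F$ by $F+e^{i\theta}h$, with $\theta$ uniform. Where $|\xi_j|<\delta$ for a good $\zeta_j$, we use \eqref{eq:super}. The expected energy decreases there by at least $cc_1Q^{-2}P_t$. Elsewhere, Lemma~\ref{lem:pert} bounds the increase of $\Phi_F$ by
\[
C(1+U_F)\sum_j|Q\xi_j|^{-N\kappa}1_{\{|\xi_j|\ge\delta\}},
\]
whose expected integral over $D_t$ is at most $CQ^{-3}P_t$. For a large fixed $Q$ we obtain $E(t)\le(\rho+\epsilon)\mu(D_t)-cP_t$. Let $\epsilon\to0$.
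\end{proof}

This completes the proofs of Theorems~\ref{thm:hyp} and~\ref{thm:pl}.

\section{The Zeros of Minimizers: Proof of Theorem~\ref{thm:zeros}}

Let $f$ minimize $E_L$ or $E_L^*$, and put $\Omega=D_L$ or $\Omega=\D$ accordingly. Write $U=1_\Omega U_f$ and $V=1_{D_L}u_f^\beta$. Then $V\le U^{1/2}$, and the energy is $L+\int(U-2V)\,d\mu$. For $b\in\D$ and $x,y>0$ put
\[
q=q_b=1-|\varphi_b|^2,\qquad W_{x,y}(z)=\frac{(1-|z|^2)^x(1-|b|^2)^y}{|1-\bar bz|^{1+x+y}}.
\]
We use the standard estimate $\sup_b\int_\D W_{x,y}\,d\mu<\infty$ \cite[Theorem~1.7]{HKZ}. Note that $W_{2,1}=q^2/(1-|b|^2)$.

\subsection{A priori control of minimizers}
Define
\[
\mathcal A(b)=\int UW_{2,1}\,d\mu,\qquad\Psi(b)=\int(V-U)q_b\,d\mu,\qquad J(b)=\frac{\Psi(b)}{1-|b|^2}.
\]
Thus $J(b)=\int(V-U)|1-\bar bz|^{-2}dA$. This function is smooth in $\D$, and it is bounded above since $V-U\le\frac141_{D_L}$. Put $J^*=\max\{0,\sup J\}$ and $\mathcal M=1+\sup\mathcal A$.

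\begin{prop}\label{prop:apriori}
We have $\mathcal M\le C$.
\end{prop}

\begin{proof}
We compare $f$ with the functions obtained by adding or removing a zero. The two comparisons are linked by a maximum principle of Omori--Yau type for $J$.

\emph{Step 1: adding a zero.} Comparison with $\varphi_bf$ gives
\[
\int U\left(1-(1-q)^\beta\right)d\mu\le2\int V\left(1-(1-q)^{\beta/2}\right)d\mu .
\]
Let $\sigma=\beta q/(1+2\beta q)$. For $0\le q\le1$,
\[
1-(1-q)^\beta\ge\frac{\beta q}{1+\beta q}\ge\sigma+cq^2,\qquad2\left(1-(1-q)^{\beta/2}\right)\le\sigma+Cq^2 .
\]
By \eqref{eq:circle} and M\"obius invariance, $\sigma/\beta$ is the mean of $q_{b'}$ over the points $b'=\varphi_b(xe^{i\theta})$, where $x^2=2\beta/(1+2\beta)$. The mean of $1-|b'|^2$ over these points is at most $1-|b|^2$. So $\int(V-U)\sigma\,d\mu\le\beta J^*(1-|b|^2)$. The Cauchy--Schwarz inequality now gives $c\mathcal A(b)\le\beta J^*+C\mathcal A(b)^{1/2}$. Hence
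\begin{equation}\label{eq:MJ}
\mathcal M\le C(1+J^*)<\infty .
\end{equation}
Every unit ball satisfies $\int_{B(b,1)}U\,d\lambda\le C\mathcal M$, and the density of $W_{x,y}\,d\mu$ with respect to $\lambda$ varies by a bounded factor on unit balls. Therefore
\begin{equation}\label{eq:tails}
\int(1+U)W_{x,y}\,d\mu\le C_{x,y}\mathcal M .
\end{equation}

\emph{Step 2: choosing a point.} We may assume $J^*>0$. Put $Y(b)=1-|b|^2$. For small $\epsilon\in(0,1)$, the function $J+\epsilon\log Y$ attains a maximum $j\ge J^*/2$ at some $b\in\D$. Thus $\Psi\le jY+\epsilon Y\log(1/Y)$, with equality at $b$. Since $\Delta Y=-1$ and $\Delta(Y\log(1/Y))\le1$, we get $\Delta\Psi(b)\le1$. On the other hand, $\Delta_bq_b=-q_b^2/Y^2$, so
\[
\int(U-V)W_{2,1}\,d\mu=Y(b)\Delta\Psi(b)\le1 .
\]
We have found a point $b$ with $\mathcal A(b)\le C$ and $J(b)\ge J^*/2$.

If $B(b,1/2)$ meets $\Omega$ but $B(b,1)\not\subset\Omega$, choose $b'$ within distance $2$ of $b$ with $B(b',1)\subset\Omega$. Then $\mathcal A(b')\le C\mathcal A(b)$. Since $W_{1,1}=W_{2,1}^{1/3}W_{1/2,1}^{2/3}$, H\"older's inequality and \eqref{eq:tails} give
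\[
|J(b)-J(b')|\le C\int(1+U)W_{1,1}\,d\mu\le C\mathcal M^{2/3}.
\]
Replacing $b$ by $b'$ if necessary, we have
\begin{equation}\label{eq:point}
\mathcal A(b)\le C,\qquad J^*\le2J(b)+C\mathcal M^{2/3},
\end{equation}
and either $B(b,1)\subset\Omega$ or $B(b,1/2)\cap\Omega=\emptyset$.

\emph{Step 3: removing a zero.} Put $k_b(z)=(1-|b|^2)^{2/\kappa}(1-\bar bz)^{-s-2/\kappa}$. Then
\begin{equation}\label{eq:bump}
u_{k_b}(b)=1,\qquad u_{k_b}\le C,\qquad u_{k_b}^\kappa=(1-|b|^2)W_{s\kappa,1}.
\end{equation}
Let $\gamma=f(b)/k_b(b)$ if $B(b,1)\subset\Omega$, and $\gamma=0$ otherwise. Since $\mathcal A(b)\le C$, we have $|\gamma|\le C$. The function $\tilde f=(f-\gamma k_b)/\varphi_b$ is holomorphic in $\Omega$.

On $B(b,1/2)\cap\Omega$, both $u_f$ and $u_{\tilde f}$ are bounded, the latter by the maximum principle. So this set contributes $O(1-|b|^2)$ to both energies and to $\Psi(b)$. On the rest of $\Omega$, the function $1/|\varphi_b|$ is bounded. Passing from $f$ to $f/\varphi_b$ there changes the energy density by
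\[
U\left((1-q)^{-\beta}-1\right)-2V\left((1-q)^{-\beta/2}-1\right)=\beta(U-V)q+O\left((1+U)q^2\right).
\]
By Lemma~\ref{lem:pert}, passing on to $\tilde f$ changes it by $O(u_{k_b}^\kappa(1+U)^{1-\kappa/p})$. Integrate and divide by $1-|b|^2$. By the minimality of $f$, H\"older's inequality and \eqref{eq:tails},
\[
0\le-\beta J(b)+C+C\mathcal M^{1-\kappa/p}.
\]
With \eqref{eq:MJ} and \eqref{eq:point} this gives $\mathcal M\le C(\mathcal M^{2/3}+\mathcal M^{1-\kappa/p})$, and so $\mathcal M\le C$.
\end{proof}

By the sub-mean value inequality, $u_f\le C$ at all points of $D_L$ at distance at least $1/4$ from $\partial D_L$. In the tight case $u_f\le C$ on all of $\D$. This proves \eqref{eq:bounded}.

\subsection{Non-degeneracy}

\begin{lemma}\label{lem:nondeg}
There are constants $T,c>0$ such that $\sup_{B(b,T)}u_f\ge c$ whenever $B(b,T+1)\subset D_L$.
\end{lemma}

\begin{proof}
Write $G(g)=U_g-2\cdot1_{D_L}u_g^\beta$. By \eqref{eq:bump}, for a small fixed $\eta>0$,
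\[
\int_\Omega G(\eta k_b)\,d\mu\le(C\eta^{2\beta}-c\eta^\beta)(1-|b|^2)\le-c_0(1-|b|^2),
\]
with $c_0>0$. By minimality, $Z=G(f+\eta k_b)-G(f)-G(\eta k_b)$ satisfies $\int_\Omega Z\,d\mu\ge c_0(1-|b|^2)$. Lemma~\ref{lem:pert} gives the two bounds
\[
|Z|\le Cu_{k_b}^\kappa(1+U),\qquad|Z|\le C(u_f^\kappa+U).
\]
For a small fixed $\delta>0$ write $W_{s\kappa,1}=q^\delta W_{s\kappa-\delta,1-\delta}$. By the first bound and \eqref{eq:tails}, the complement of $B(b,T)$ contributes at most $c_0(1-|b|^2)/2$ to the integral of $Z$, if $T$ is large. The second bound, used on $B(b,T)$, finishes the proof.
\end{proof}

\subsection{Counting the zeros}
To prove \eqref{eq:spread} we use only two facts.
\begin{enumerate}
\item[(i)] $u_f\le C$ at the points of $D_L$ at distance at least $1/4$ from $\partial D_L$.
\item[(ii)] For some constants $T$ and $T'\ge T+1$, we have $\sup_{B(b,T)}u_f\ge c$ whenever $B(b,T')\subset D_L$.
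\end{enumerate}
By (ii), each $b\in D^\circ$ lies within distance $T+T'$ of a point $z_0\in D^\circ$ with $u_f(z_0)\ge c/2$. The set $D^\circ$ is convex, so (i) holds on the $3/4$-neighbourhood of the geodesic from $b$ to $z_0$. Subharmonic functions on a domain that are uniformly bounded above, and uniformly bounded below at a point, are bounded in $L^1_{\rm loc}$. Apply this to $\log|f^{\varphi_b}|$. We obtain
\begin{equation}\label{eq:L1}
\int_{B(b,1/2)}|\log u_f|\,d\lambda\le C,\qquad\#\{\text{zeros of $f$ in }B(b,1/2)\}\le C,\qquad b\in D^\circ.
\end{equation}

Now let $\{|\varphi_b|<\tau\}\subset D^\circ$ and put $F=f^{\varphi_b}$. By \eqref{eq:L1} we may assume $\tau\ge1/2$. For $1/2\le x\le\tau$, the mean of $\log u_F$ over $|z|=x$ is $O(1)$. Indeed, it is bounded above by (i). Since the circle means of $\log|F|$ increase, it is at least the $\lambda$-average of $\log u_F$ over the adjacent inner annulus of metric width $1/4$, minus a constant. That average is bounded by \eqref{eq:L1}.

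Jensen's formula for the zeros $a$ of $F$ now gives
\[
\sum_{|a|<\tau}2\log\frac\tau{\max\{|a|,1/2\}}=2s\log\frac1{1-\tau^2}+O(1).
\]
Each term on the left equals $1-|a|^2+O((1-|a|^2)^2+1-\tau^2)$. By \eqref{eq:L1}, these errors have a bounded sum. This proves \eqref{eq:spread}.

Suppose next that $\beta=1$. Compare $f$ with $f+\eta e^{i\theta}k_b$ and average over $\theta$. The mean of $|f+\eta e^{i\theta}k_b|-|f|$ is nonnegative, and it is asymptotic to $\eta^2|k_b|^2/(4|f|)$ as $\eta\to0$. By minimality and Fatou's lemma,
\[
\int_{D_L}\frac{u_{k_b}^2}{u_f}\,d\mu\le2\int_\Omega u_{k_b}^2\,d\mu\le C(1-|b|^2).
\]
So $\int_{B(b,1/2)}u_f^{-1}d\lambda\le C$ for $b\in D^\circ$. If $b$ and $b'$ are zeros at a small distance $\delta$, then $u_f\le C|\varphi_b\varphi_{b'}|$ on $B(b,1/2)$, and the integral is at least $c\log(1/\delta)$. At a multiple zero it diverges. This proves simplicity and separation.

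\subsection{Proof of (a) and (b)}
Let $f_L$ minimize $E_L^*$, so that $u_{f_L}\le C$ on $\D$. Let $g$ be its truncation at $L$ from Lemma~\ref{lem:cuthyp}. Then $\deg g<e^L/2\le n(r)$, and $E_L^*(g)\le\rH L+C$ by \eqref{eq:cuthyp}. The bounds for maxima show that $g$ satisfies (i), and also (ii) with a larger $T'$ and a smaller $c$. This proves (a).

For $t\le L$, let $g_L$ and $g_t$ be the truncations at $t$ of $f_L$ and $f_t$. Then
\[
f_L-g_L+g_t=f_L1_{\D\setminus D_t}+f_t1_{D_t}+h,
\]
where $u_h\le Ce^{-s|\tau-t|}$ on $\partial D_\tau$. Compare $f_L$ with this function. Lemma~\ref{lem:pert} gives $E_t(f_L)\le E_t(f_t)+C\le\rH t+C$. Let $F$ be a locally uniform limit of $f_L$ along a sequence $L\to\infty$. It inherits this bound, together with (i) and (ii) on all of $\D$. In view of \eqref{eq:twosided}, this proves (b). \qed

\section{The Flat Limit: Proof of Theorem~\ref{thm:flat}}

Here all constants depend only on $\beta$, and we may assume that $\alpha$ is large. Put $R=\alpha^{1/5}$ and $t=R-1$, and use the coordinate $w=\sqrt\alpha\,z$. The disks $D_t$, $D_R$, the function $\epsilon_t$ and the measure $dA$ refer to the $w$-plane. Superscripts indicate which weight $\omega$ is used.

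On $D_R$ we have $(1-|z|^2)^\alpha=e^{-|w|^2}(1+O(1/R))$ and $1-|z|^2=1+O(1/R)$. So every function $g$ satisfies
\begin{equation}\label{eq:weights}
|\Phi_g^{\mathbb H}-\Phi_g^\C|\le CR^{-1}(1+\Phi_g^\C)\quad\text{on }D_R .
\end{equation}
With $r=R/\sqrt\alpha$, Lemma~\ref{lem:window} and Theorem~\ref{thm:pl} give
\[
\rH\ge\rHr\ge\rCR-C/R\ge\rC-C'/R .
\]

For the reverse inequality, let $f$ be a planar minimizer on $D_R$. Let $F$ be a hyperbolic window from Lemma~\ref{lem:window} whose domain $\Omega$ contains $D_R$. Pulling $\mu$ back by $\psi(z)=\varphi_b(e^{i\theta}z)$, we see that $F$ minimizes $\int_\Omega\Phi_F^{\mathbb H}\,\nu\,dA$, where
\[
\nu=|1-\bar be^{i\theta}z|^{-2}(1-|z|^2)^{-1}\le4(1-|z|^2)^{-3}.
\]
On $D_R$ we have $\nu=1+O(1/R)$.

Compare $F$ with the function \eqref{eq:surgery}, formed with the planar truncations at $t$. Apply Lemma~\ref{lem:pert} with the parameter $\epsilon_t(w)(1-|z|^2)^3$. For $2\alpha\ge3K+3$, the inequality $1-x\le e^{-x}$ gives
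\[
(1-|z|^2)^{2\alpha-3K-3}\le e^{3K+3}e^{-2|w|^2},\qquad z\in\D .
\]
So the terms involving $h_f-h_F$ are controlled by Lemma~\ref{lem:cutpl}. The two weights are comparable on $D_R$, and we obtain
\[
\int_{D_t}\Phi_F^{\mathbb H}\,\nu\,dA\le\int_{D_t}\Phi_f^{\mathbb H}\,\nu\,dA+C\int_\C\left(1+1_{D_R}U_f^\C+1_\Omega U_F^{\mathbb H}\right)\epsilon_t\,dA .
\]
Take expectations. By Lemma~\ref{lem:window}(b), the left side becomes at least $(\rH-\epsilon)R^2-CR$. By \eqref{eq:weights}, Proposition~\ref{prop:nonconc} and Lemma~\ref{lem:window}, the right side becomes at most $\rC R^2+CR$. Letting $\epsilon\to0$ gives $\rH\le\rC+C/R$. \qed

\end{document}
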